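\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\subjclass[2020]{42B25, 43A80}
\keywords{Generalized H-type groups, volume of balls, heat kernel, maximal functions}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CG}{\mathcal{C}_{\G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Px}{\mathcal{P}_x}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Volumes and maximal functions by folding paths]{Volumes of balls and maximal functions on generalized Heisenberg-type groups: a short proof}
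\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Bi and Li on generalized Heisenberg-type groups: the uniform volume estimate for Carnot-Carath\'eodory balls, and the weak $(1,1)$ bound for the centered maximal function. Both proofs start by folding a path at its midpoint. The volume estimate comes with explicit constants, and the maximal inequality no longer needs a multiplicity assumption.
\end{abstract}

\maketitle

\section{Introduction}

A Lie group is called uniformly doubling if a single doubling constant works for all its left-invariant Riemannian metrics. The notion is due to N.~Eldredge, M.~Gordina and L.~Saloff-Coste \cite{EGS18}, who verified it for $\mathrm{SU}(2)$. With the Heisenberg groups in mind, C.~Bi and H.-Q.~Li \cite[Theorem 2.2]{BL26} determined, up to absolute constants, the volume of the balls of a family of Carnot-Carath\'eodory distances on generalized H-type groups. The H-type case had been treated in \cite{BLZ25}. Afterwards, C.~Bi and Y.~Zhang \cite{BZ26} proved by a dilation argument that all step-two Carnot groups are uniformly doubling; see also \cite{EGS26}. The dilation argument controls only ratios of volumes, and the only proof of the full volume estimate known to us is the original one. It starts from the explicit formula for the distance in \cite{Li21}, estimates a Jacobian on a main region, and decomposes the remaining region into annuli.

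The volume estimate is used in \cite[Theorem 2.7]{BL26} to extend the $O(n)$ weak $(1,1)$ bound of Stein and Str\"omberg \cite{SS83} to these groups, under a multiplicity assumption. That step rests on a uniform saddle point analysis of the Poisson kernel. Earlier results of this kind are in \cite{Li09,LQ14,BLZ25}. See also \cite{NT10} for metric measure spaces, and \cite{SS26} for a recent improvement of the Euclidean bound.

Here we prove both theorems from one elementary observation, Lemma \ref{lem-fold}. When a path is folded at its midpoint, its vertical displacement becomes bilinear, and the Cauchy-Schwarz inequality estimates it without loss. It follows that every vertical fiber of a ball lies between two explicit ellipsoids, and a moment computation gives the volume. The folded path, together with Jensen's inequality, also gives a lower bound for the heat kernel, after which the Euclidean argument of \cite{SS83} applies. We need no description of the geodesics, no splitting of the ball and no kernel asymptotics.

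Apart from textbook inequalities, the volume estimate uses only the Radon-Hurwitz bound. The maximal inequality uses, in addition, the classical formula for the heat kernel, the Cameron-Martin formula and the Hopf-Dunford-Schwartz theorem. No lemma of \cite{BL26} or \cite{BLZ25} is assumed; borrowed ideas are credited where they occur. We do not consider the variant for a homogeneous norm in \cite[Theorem 4.8]{BL26}.

Section \ref{sec-set} contains the definitions and the two theorems. The volume estimate is proved in Section \ref{sec-vol} and the maximal inequality in Section \ref{sec-max}.

\section{Settings and statement of results}\label{sec-set}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm of a vector or a sequence, and for the Lebesgue measure of a set. The inner product is $\langle\cdot,\cdot\rangle$ in $\R^{2n}$ and a dot elsewhere. Euclidean balls are denoted by $B_{\R^k}(0,r)$. For a vector-valued function on $[0,1]$, $\|\cdot\|$ is the $L^2$ norm. For a random variable, $\E$ is the expectation and $\|Z\|_p=(\E|Z|^p)^{1/p}$. All constants implicit in $\lesssim$, $\gtrsim$ and $\sim$ are absolute.

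\subsection{Generalized H-type groups}

Let $\UU=\{U^{(1)},\dots,U^{(m)}\}$ consist of real skew-symmetric $2n\times 2n$ matrices, and put $J_\lambda=\sum_l\lambda_lU^{(l)}$ for $\lambda\in\R^m$. Suppose that
\[
J_\lambda J_{\lambda'}+J_{\lambda'}J_\lambda=-2\,(\lambda\cdot\lambda')\,\W^2,\qquad \lambda,\lambda'\in\R^m,
\]
for a symmetric positive definite matrix $\W$. Equivalently,
\begin{equation}\label{equ-J}
\langle J_\lambda x,J_{\lambda'}x\rangle=(\lambda\cdot\lambda')\,|\W x|^2,\qquad x\in\R^{2n}.
\end{equation}
The generalized H-type group $\G=\G(2n,m,\UU,\W)$ is $\R^{2n}\times\R^m$ with the product
\[
(x,t)\cdot(x',t')=\Big(x+x',\ t+t'+\frac12\langle\UU x,x'\rangle_\star\Big),\qquad
\langle\UU x,x'\rangle_\star=\big(\langle U^{(l)}x,x'\rangle\big)_{l=1}^m .
\]
Its identity is $o=(0,0)$, and Lebesgue measure is a Haar measure.

After a rotation in $x$, the matrix $\W$ is diagonal, with eigenvalues $0<a_1<\dots<a_\ell$ of multiplicities $2k_1,\dots,2k_\ell$. We allow $\ell=1$. Put
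\[
K=\frac12\Tr(\W^2),\qquad \CG=\frac Kn,\qquad \kappa=\frac{K}{a_\ell^2},\qquad \nu=n+\frac m2 ,
\]
so that $1\le k_\ell\le\kappa\le n$. Each $U^{(l)}$ commutes with $\W^2=-(U^{(l)})^2$. Hence the matrices $a_\ell^{-1}U^{(l)}$ restrict to $m$ anticommuting complex structures on the top eigenspace of $\W$, and the Radon-Hurwitz bound gives
\begin{equation}\label{equ-RH}
m\le 2\log_2(4k_\ell)\le 2\log_2(4\kappa).
\end{equation}

\subsection{The distance $d_\B$}

Given a real $m\times m$ matrix $\B$, set $\A=\B^T\B$ and
\[
\Delta_\B=\sum_{q=1}^{2n}\Big(\frac{\partial}{\partial x_q}+\frac12\sum_{l=1}^m(U^{(l)}x)_q\frac{\partial}{\partial t_l}\Big)^2+\sum_{i=1}^m\Big(\sum_{l=1}^m\B_{i,l}\frac{\partial}{\partial t_l}\Big)^2 .
\]
Let $d_\B$ be the Carnot-Carath\'eodory distance of these left-invariant vector fields (see \cite[III.4]{VSC92}), let $B_\B(g,r)$ be its open balls, and write $d_\B(g)=d_\B(o,g)$.

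We spell out the definition. Let $\Px$ be the set of Lipschitz paths $[0,1]\to\R^{2n}$ from $0$ to $x$. A pair $(\gamma,v)\in\Px\times L^\infty([0,1];\R^m)$ \emph{reaches} $(x,t)$ if
\begin{equation}\label{equ-reach}
t=\int_0^1\Big(\frac12\langle\UU\gamma,\dot\gamma\rangle_\star+\B^Tv\Big)\,ds .
\end{equation}
Then $d_\B(x,t)$ is the infimum of $\int_0^1(|\dot\gamma|^2+|v|^2)^{1/2}ds$ over these pairs. In particular, each of them satisfies $d_\B(x,t)^2\le\|\dot\gamma\|^2+\|v\|^2$. If $d_\B(x,t)<r$, parametrization at constant speed provides one with $|\dot\gamma|^2+|v|^2\le r^2$ almost everywhere.

\subsection{Statement of the results}

\begin{theorem}\label{thm-vol}
For every $\G$, every $\B$ and every $r>0$,
\begin{equation}\label{equ-vol}
e^{-5m^2/\kappa}\le
\frac{|B_\B(o,r)|}{|B_{\R^{2n+m}}(0,r)|\,\det\big(\frac{r^2\CG}{12}\I_m+\B^T\B\big)^{1/2}}
\le e^{3\sqrt{m^3/\kappa}} .
\end{equation}
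In particular, this quotient is $\sim1$, and $|B_\B(g,2r)|\lesssim 2^{2(n+m)}|B_\B(g,r)|$ for all $g\in\G$.
\end{theorem}

The last sentence of the theorem is \cite[Theorem 2.2]{BL26}.

\begin{remark}
By \eqref{equ-RH}, the quotient in \eqref{equ-vol} tends to $1$ as $\kappa\to\infty$, uniformly in the other parameters. For H-type groups this is noted in \cite[Remark 1]{BZ26}.
\end{remark}

The centered maximal function is
\[
M_\B f(g)=\sup_{r>0}\frac1{|B_\B(g,r)|}\int_{B_\B(g,r)}|f| .
\]

\begin{theorem}\label{thm-max}
For every $\G$ and every $\B$,
\[
\|M_\B\|_{L^1\to L^{1,\infty}}\lesssim\Big(\frac{a_\ell^2}{\CG}+\frac12\Big)^{\frac m2}n
\le\Big(\frac{3a_\ell^2}{2\,\CG}\Big)^{\frac m2}n .
\]
\end{theorem}

In \cite[Theorem 2.7]{BL26}, the bound on the right is proved under the assumption $k_\ell\ge\eta_0n$, with a constant depending on $\eta_0>0$.

\section{Proof of Theorem \ref{thm-vol}}\label{sec-vol}

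As in \cite{BLZ25,BL26}, we integrate the volumes of the vertical fibers of the ball. The difference is that one estimate will cover all the fibers.

\subsection{An auxiliary estimate}

The following moment bound is standard.

\begin{lemma}\label{lem-mom}
Let $\Theta$ be uniformly distributed on the unit sphere of $\R^N$, and let $H$ be a symmetric matrix with $0\le H\le\I_N$. Then
\[
\E\,\Theta^TH\Theta=\frac{\Tr H}{N},\qquad \|\Theta^TH\Theta\|_p\le\frac{\Tr H+2p}{N}\quad(p=1,2,\dots).
\]
\end{lemma}

\begin{proof}
The identity holds by symmetry. Let $\xi$ be a standard Gaussian vector in $\R^N$ and $f=\xi^TH\xi$. Since $|H\xi|^2\le f$, integration by parts gives, for integers $k\ge0$,
\[
\E f^{k+1}=\E\operatorname{div}(f^kH\xi)\le(\Tr H+2k)\,\E f^k .
\]
Thus $\E f^p\le(\Tr H+2p)^p$. On the other hand, $|\xi|$ and $\xi/|\xi|$ are independent, so $\E f^p=\E|\xi|^{2p}\,\E(\Theta^TH\Theta)^p\ge N^p\,\E(\Theta^TH\Theta)^p$.
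\end{proof}

\subsection{The folding lemma}

For $\omega\in\Px$, $\rho>0$ and $t\in\R^m$, define
\[
S(\omega)=\frac14\|\W\omega\|^2,\qquad \Q(\rho,t)=t^T(\rho\,\I_m+\A)^{-1}t .
\]
As a function of $\rho$, $\Q(\rho,t)$ is a non-negative linear combination of the functions $(\rho+b_l)^{-1}$, where $b_1,\dots,b_m\ge0$ are the eigenvalues of $\A$. In particular, it is non-increasing.

\begin{lemma}\label{lem-fold}
Let $g=(x,t)$ with $x\ne0$.

(i) Every $\omega\in\Px$ satisfies $d_\B(g)^2\le\|\dot\omega\|^2+\Q(S(\omega),t)$.

(ii) If $d_\B(g)<r$, there is $\omega\in\Px$ with
\[
\|\dot\omega\|^2+\Q(S(\omega),t)\le r^2\qquad\text{and}\qquad S(\omega)\le\frac{a_\ell^2r^2}{12}.
\]
\end{lemma}

\begin{proof}
For $\gamma\in\Px$ and $0\le s\le1$, put
\[
\omega(s)=\gamma\big(\tfrac{1+s}2\big)-\gamma\big(\tfrac{1-s}2\big),\qquad
z(s)=\gamma\big(\tfrac{1+s}2\big)+\gamma\big(\tfrac{1-s}2\big).
\]
Then $\omega\in\Px$ and $z(1)=x$. Conversely, any $\omega\in\Px$ and any Lipschitz $z$ with $z(1)=x$ arise in this way, from $\gamma(\frac{1\pm s}2)=\frac12(z(s)\pm\omega(s))$. By the parallelogram law,
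\begin{equation}\label{equ-energy}
\|\dot\gamma\|^2=\|\dot\omega\|^2+\|\dot z\|^2 .
\end{equation}
Splitting the integral at the midpoint, we also find
\begin{align*}
\int_0^1\langle J_\lambda\gamma,\dot\gamma\rangle
&=\frac14\int_0^1\Big(\langle J_\lambda(z+\omega),\dot z+\dot\omega\rangle-\langle J_\lambda(z-\omega),\dot z-\dot\omega\rangle\Big)\\
&=\frac12\int_0^1\Big(\langle J_\lambda z,\dot\omega\rangle+\langle J_\lambda\omega,\dot z\rangle\Big)
=\int_0^1\langle J_\lambda\omega,\dot z\rangle .
\end{align*}
The last step is an integration by parts: $J_\lambda$ is skew-symmetric, and $\langle J_\lambda z,\omega\rangle$ vanishes at both endpoints. So \eqref{equ-reach} is equivalent to
\begin{equation}\label{equ-bil}
\lambda\cdot t=\int_0^1\Big(\big\langle\tfrac12J_\lambda\omega,\dot z\big\rangle+\B\lambda\cdot v\Big)\,ds\qquad\text{for all }\lambda\in\R^m .
\end{equation}

Given $\omega\in\Px$, we have $S(\omega)>0$ because $x\ne0$. Let $\tau=(S(\omega)\I_m+\A)^{-1}t$. By \eqref{equ-J},
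\begin{equation}\label{equ-tau}
\big\|\tfrac12J_\tau\omega\big\|^2+|\B\tau|^2=\tau\cdot t=\Q(S(\omega),t).
\end{equation}

For (i), choose $\dot z=\frac12J_\tau\omega$ and $v=\B\tau$. By \eqref{equ-J}, the right side of \eqref{equ-bil} equals $\lambda\cdot(S(\omega)\I_m+\A)\tau=\lambda\cdot t$, so the corresponding pair $(\gamma,v)$ reaches $g$. By \eqref{equ-energy} and \eqref{equ-tau}, $\|\dot\gamma\|^2+\|v\|^2=\|\dot\omega\|^2+\Q(S(\omega),t)$.

For (ii), take a pair reaching $g$ with $|\dot\gamma|^2+|v|^2\le r^2$, and fold $\gamma$. Apply the Cauchy-Schwarz inequality to \eqref{equ-bil} with $\lambda=\tau$. By \eqref{equ-tau} and \eqref{equ-energy}, this gives
\[
\Q(S(\omega),t)\le\|\dot z\|^2+\|v\|^2\le r^2-\|\dot\omega\|^2 .
\]
Finally, $|\omega(s)|\le rs$ since $\gamma$ is $r$-Lipschitz, and therefore $S(\omega)\le a_\ell^2r^2/12$.
\end{proof}

\subsection{Comparison of the fibers with ellipsoids}

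The fiber $\mathcal B_{x,r}=\{t:d_\B(x,t)<r\}$ is empty if $|x|\ge r$. For $0<|x|<r$, set
\[
\rho_-(x)=\frac{|\W x|^2}{12},\qquad \rho_+(x)=\frac{\big(|\W x|+a_\ell\sqrt{r^2-|x|^2}\big)^2}{12}.
\]
We claim that
\begin{equation}\label{equ-ell}
\big\{t:\Q(\rho_-(x),t)<r^2-|x|^2\big\}\subset\mathcal B_{x,r}\subset\big\{t:\Q(\rho_+(x),t)\le r^2-|x|^2\big\}.
\end{equation}
The first inclusion is Lemma \ref{lem-fold} (i) with $\omega(s)=sx$. For the second, let $t\in\mathcal B_{x,r}$, take $\omega$ from Lemma \ref{lem-fold} (ii), and write $\omega(s)=sx+\beta(s)$. Since $\beta(0)=\beta(1)=0$, we have $\|\dot\omega\|^2=|x|^2+\|\dot\beta\|^2$, and so
\[
\|\dot\beta\|^2+\Q(S(\omega),t)\le r^2-|x|^2 .
\]
Wirtinger's inequality $\pi\|\beta\|\le\|\dot\beta\|$ now yields
\[
\sqrt{12\,S(\omega)}=\sqrt3\,\|\W\omega\|\le|\W x|+\sqrt3\,a_\ell\|\beta\|\le\sqrt{12\,\rho_+(x)} .
\]
As $\Q(\cdot,t)$ is non-increasing, \eqref{equ-ell} follows.

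The two ellipsoids have volumes
\[
\big|B_{\R^m}\big(0,\sqrt{r^2-|x|^2}\big)\big|\ \det(\rho_\pm(x)\I_m+\A)^{1/2},
\]
and the first factor integrates in $x$ to $|B_{\R^{2n+m}}(0,r)|$. Let $X$ be a random point of the unit ball of $\R^{2n}$ with density proportional to $(1-|x|^2)^{m/2}$, and put
\[
Z=\frac{|\W X|}{\sqrt{\CG}},\qquad Y=\frac{a_\ell\sqrt{1-|X|^2}}{\sqrt{\CG}},\qquad
\Psi(u)=\det\Big(u^2\,\frac{r^2\CG}{12}\I_m+\A\Big)^{1/2}.
\]
Integrating over $x=rX$, we obtain from \eqref{equ-ell}
\begin{equation}\label{equ-sand}
\E\Psi(Z)\le\frac{|B_\B(o,r)|}{|B_{\R^{2n+m}}(0,r)|}\le\E\Psi(Z+Y).
\end{equation}

\subsection{Bounds of the two expectations}

Borrowing a device from the proof of \cite[Corollary 3.3]{BL26}, we expand $\Psi(u)^2=\sum_{j=0}^mc_ju^{2j}$, where $c_j\ge0$. The inequalities of Minkowski and H\"older give
\begin{equation}\label{equ-Psi}
\begin{split}
\E\Psi(Z)&\ge\Big(\sum_jc_j(\E Z^j)^2\Big)^{1/2}\ge\Psi(\E Z),\\
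\E\Psi(Z+Y)&\le\Big(\sum_jc_j\,\E(Z+Y)^{2j}\Big)^{1/2}\le\Psi\big(\|Z\|_{2m}+\|Y\|_{2m}\big).
\end{split}
\end{equation}

We may realize $X$ as the first $2n$ coordinates of a uniform point $\Theta$ on the unit sphere of $\R^N$, where $N=2n+m+2$. Then $Z^2$ and $Y^2$ both have the form $\frac n\kappa\,\Theta^TH\Theta$. For $Z^2$ the matrix is $H=a_\ell^{-2}\W^2\oplus0$, of trace $2\kappa$, and for $Y^2$ it is $H=0\oplus\I_{m+2}$. By Lemma \ref{lem-mom},
\[
\E Z^2=\Big(1+\frac{m+2}{2n}\Big)^{-1},\qquad \|Z\|_{2p}^2\le1+\frac p\kappa,\qquad \|Y\|_{2m}^2\le\frac{3m+2}{2\kappa}\le\frac{4m}{\kappa}.
\]
Hence $\|Z\|_{2m}+\|Y\|_{2m}\le1+3\sqrt{m/\kappa}$. Also, by H\"older's inequality and $\kappa\le n$,
\[
\E Z\ge\frac{(\E Z^2)^{3/2}}{\|Z\|_4^2}\ge\exp\Big(-\frac{3(m+2)}{4n}-\frac2\kappa\Big)\ge e^{-5m/\kappa}.
\]
Since $\min(1,u)^m\le\Psi(u)/\Psi(1)\le\max(1,u)^m$ for $u\ge0$, the estimate \eqref{equ-vol} follows from \eqref{equ-sand} and \eqref{equ-Psi}.

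By \eqref{equ-RH} we have $m^3\lesssim\kappa$, so both bounds in \eqref{equ-vol} are $\sim1$. Replacing $r$ by $2r$ multiplies the denominator in \eqref{equ-vol} by at most $2^{2n+m}\cdot2^m$. With left invariance, this gives the doubling estimate and completes the proof of Theorem \ref{thm-vol}. \qed

\section{Maximal function on $\G$}\label{sec-max}

Following \cite{SS83}, we dominate the normalized indicator function of a ball by a time average of the convolution kernel $p_h$ of $e^{h\Delta_\B}$. This requires a lower bound for $p_h$, which is Proposition \ref{prop-heat} below.

\subsection{Heat kernel}

We start from the classical formula (see \cite{BGG96} and \cite[Chapter 10]{CCFI})
\begin{equation}\label{equ-heat}
p_h(x,t)=\frac{e^{-|x|^2/4h}}{(4\pi h)^n(2\pi h)^m}\int_{\R^m}\mathcal V(\lambda)\,
e^{(\mathrm{i}\,t\cdot\lambda-\lambda^T\A\lambda)/h}\,d\lambda ,
\end{equation}
where, with $\theta_q=\W_{q,q}|\lambda|$,
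\[
\mathcal V(\lambda)=\prod_{q=1}^{2n}\Big(\frac{\theta_q}{\sinh\theta_q}\Big)^{1/2}
\exp\Big(-\frac{x_q^2}{4h}\,(\theta_q\coth\theta_q-1)\Big).
\]
We first rewrite it as an average of Gaussians in $t$. Such representations go back to L\'evy's treatment of the stochastic area by Fourier series \cite{Le51}; see \cite{DEM} for more general step-two groups.

Fix $g=(x,t)$ and $h>0$. Let $e_1,\dots,e_{2n}$ be the standard basis of $\R^{2n}$. For indices $i=(k,q)$ with $k\ge1$ and $1\le q\le2n$, put
\[
\varphi_i(s)=\frac{\sqrt2\sin(k\pi s)}{k\pi}\,e_q,\qquad w_i=\frac{\W_{q,q}^2}{4\pi^2k^2},\qquad \tilde x_i=\sqrt2\,(-1)^{k+1}x_q .
\]
Then $\sum_iw_i=K/12$, and $sx=\sum_i\tilde x_i\varphi_i(s)$ in $L^2$. For a real sequence $y=(y_i)$, define
\[
\Sigma(y)=\sum_iw_i(\tilde x_i+y_i)^2 .
\]
Each $\omega\in\Px$ can be written as $\omega(s)=sx+\sum_iy_i\varphi_i(s)$, and Parseval's identity gives
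\begin{equation}\label{equ-Pars}
\|\dot\omega\|^2=|x|^2+|y|^2,\qquad S(\omega)=\Sigma(y).
\end{equation}

We shall use one Gaussian integral twice. Let $\zeta=(\zeta_i)$ have independent centered Gaussian entries with summable variances $\sigma_i$, and let $c=(c_i)$ be square-summable. Completing the square in each coordinate shows that
\begin{equation}\label{equ-Lap}
\E e^{-u|c+\zeta|^2}=\prod_i(1+2u\sigma_i)^{-1/2}\exp\Big(-\frac{u\,c_i^2}{1+2u\sigma_i}\Big),\qquad u\ge0 .
\end{equation}

\begin{lemma}\label{lem-mix}
Let $\eta=(\eta_i)$ have independent centered Gaussian entries of variance $2h$, and let $F(\rho)=\det(\rho\,\I_m+\A)^{-1/2}e^{-\Q(\rho,t)/4h}$. Then
\[
p_h(g)=(4\pi h)^{-\nu}e^{-|x|^2/4h}\,\E F(\Sigma(\eta)).
\]
\end{lemma}

\begin{proof}
Apply \eqref{equ-Lap} with $c_i=\sqrt{w_i}\,\tilde x_i$, $\zeta_i=\sqrt{w_i}\,\eta_i$ and $u=|\lambda|^2/h$. Here $2u\sigma_i=\theta_q^2/(k\pi)^2$, so Euler's expansions
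\[
\frac{\sinh\theta}{\theta}=\prod_{k\ge1}\Big(1+\frac{\theta^2}{k^2\pi^2}\Big),\qquad
\theta\coth\theta-1=\sum_{k\ge1}\frac{2\theta^2}{k^2\pi^2+\theta^2}
\]
give $\mathcal V(\lambda)=\E e^{-|\lambda|^2\Sigma(\eta)/h}$. Insert this in \eqref{equ-heat}. Fubini's theorem applies because $\mathcal V$ is integrable. Almost surely $0<\Sigma(\eta)<\infty$, and the integral in $\lambda$ equals $(\pi h)^{m/2}F(\Sigma(\eta))$.
\end{proof}

\subsection{Lower bound of the heat kernel}

The next lemma is a variant of the familiar fact that $(|c|^2+b)^{-1}$ is superharmonic in $c\in\R^4$.

\begin{lemma}\label{lem-inv}
Let $\zeta$ and $c\ne0$ be as in \eqref{equ-Lap}, and suppose that $\sigma=\max_i\sigma_i$ is attained at four or more indices. Then, for all $b\ge0$,
\[
\E\frac1{|c+\zeta|^2+b}\le\frac1{|c|^2+b}.
\]
\end{lemma}

\begin{proof}
By \eqref{equ-Lap}, the left side equals
\[
\int_0^\infty e^{-ub}\,\E e^{-u|c+\zeta|^2}du\le\int_0^\infty\exp\Big(-\frac{u\,(|c|^2+b)}{1+2u\sigma}\Big)\frac{du}{(1+2u\sigma)^2}.
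\]
The substitution $u'=u/(1+2u\sigma)$ bounds this by $\int_0^\infty e^{-u'(|c|^2+b)}du'$.
\end{proof}

We now shift the Gaussian measure and apply Jensen's inequality, as is usual for lower bounds in large deviation theory. The shift is the folded path.

\begin{prop}\label{prop-heat}
If $g=(x,t)\in B_\B(o,r)$, $x\ne0$ and $h>0$, then
\[
p_h(g)\ge\frac18\,(4\pi h)^{-\nu}\,e^{-r^2/4h}\,
\det\Big(\Big(\frac{a_\ell^2r^2}{12}+\frac{hK}6\Big)\I_m+\A\Big)^{-1/2}.
\]
\end{prop}

\begin{proof}
Take $\omega$ from Lemma \ref{lem-fold} (ii), and let $y$ be its sequence in \eqref{equ-Pars}. Since $y$ is square-summable, the Cameron-Martin formula \cite[\S~2.4]{Bo98} states that
\[
\E\,\Phi(\eta)=e^{-|y|^2/4h}\,\E\big[e^{-y\cdot\eta/2h}\,\Phi(y+\eta)\big]
\]
for every measurable $\Phi\ge0$.

To make Lemma \ref{lem-inv} applicable, we shrink at most three coordinates of $\eta$. Relabel the indices so that $w_1\ge w_2\ge\cdots$. At least two values of $q$ have $\W_{q,q}=a_\ell$, and taking $k=1,2$ for these shows that $w_4\ge w_1/4$. Put
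\[
\eta_i'=\min\big(1,\sqrt{w_4/w_i}\big)\,\eta_i,\qquad \Sigma'=\Sigma(y+\eta').
\]
For $i\le3$ the density of $\eta_i'$ is at most twice that of $\eta_i$, and $\eta'_i=\eta_i$ for $i\ge4$. So the law of $\eta'$ is at most $8$ times the law of $\eta$. Consequently,
\begin{equation}\label{equ-Jen}
\E F(\Sigma(\eta))\ge\frac18\,e^{-|y|^2/4h}\,\E\big[e^{-y\cdot\eta'/2h}F(\Sigma')\big]
\ge\frac18\,e^{-|y|^2/4h}\exp\big(\E\log F(\Sigma')\big),
\end{equation}
by Jensen's inequality and $\E\,y\cdot\eta'=0$.

We have $\Sigma'=|c+\zeta|^2$ with $c_i=\sqrt{w_i}\,(\tilde x_i+y_i)$ and $\zeta_i=\sqrt{w_i}\,\eta_i'$. Here $|c|^2=S(\omega)>0$, and $\zeta_i$ has variance $2h\min(w_i,w_4)$. Therefore
\[
\E\Sigma'\le S(\omega)+2h\sum_iw_i\le\frac{a_\ell^2r^2}{12}+\frac{hK}6,
\]
and Lemma \ref{lem-inv}, applied with each eigenvalue of $\A$, gives $\E\Q(\Sigma',t)\le\Q(S(\omega),t)$. It also shows that $1/\Sigma'$ is integrable, so that $\log F(\Sigma')$ is integrable. As $\log\det(\rho\,\I_m+\A)$ is concave in $\rho$,
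\[
\E\log F(\Sigma')\ge-\frac12\log\det\big((\E\Sigma')\,\I_m+\A\big)-\frac{\Q(S(\omega),t)}{4h}.
\]
Insert this in \eqref{equ-Jen} and use Lemma \ref{lem-mix}. The proposition follows, because $|x|^2+|y|^2+\Q(S(\omega),t)\le r^2$ by \eqref{equ-Pars} and the choice of $\omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-max}}

Fix $r>0$, and set $T=r^2/(4\nu)$ and $L=a_\ell^2/\CG+\frac12$. Since $\CG\le a_\ell^2$, we have $1\le L\le 3a_\ell^2/(2\CG)$. For $0<h\le T$,
\[
\frac{a_\ell^2r^2}{12}+\frac{hK}6\le\frac{a_\ell^2r^2}{12}+\frac{r^2\CG}{24}=L\,\frac{r^2\CG}{12}.
\]
Proposition \ref{prop-heat} and the lower bound in Theorem \ref{thm-vol} thus give, for such $h$ and for $g=(x,t)\in B_\B(o,r)$ with $x\neq0$,
\begin{equation}\label{equ-comp}
p_h(g)\gtrsim L^{-m/2}\,\frac{|B_{\R^{2n+m}}(0,r)|}{|B_\B(o,r)|}\,(4\pi h)^{-\nu}e^{-r^2/4h}.
\end{equation}

What remains is the Euclidean computation. We have $|B_{\R^{2n+m}}(0,r)|=(\pi r^2)^\nu/\Gamma(\nu+1)$, so the substitution $u=r^2/4h$ yields
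\[
\frac{|B_{\R^{2n+m}}(0,r)|}{T}\int_0^T(4\pi h)^{-\nu}e^{-r^2/4h}\,dh
=\frac{\nu}{\Gamma(\nu+1)}\int_\nu^\infty u^{\nu-2}e^{-u}\,du\gtrsim\frac1\nu .
\]
Indeed, the last integrand is $\gtrsim\nu^{\nu-2}e^{-\nu}$ on $[\nu,\nu+\sqrt\nu]$, while $\Gamma(\nu+1)\sim\nu^{\nu+1/2}e^{-\nu}$. Also $\nu\sim n$ by \eqref{equ-RH}. Averaging \eqref{equ-comp} in $h$, we obtain
\[
\frac{\chi_{B_\B(o,r)}(g)}{|B_\B(o,r)|}\lesssim nL^{m/2}\,\frac1T\int_0^Tp_h(g)\,dh\qquad\text{for almost every }g\in\G .
\]
The ball $B_\B(o,r)$ is invariant under inversion, so convolution with $|f|$ gives
\[
M_\B f\lesssim nL^{m/2}\,\sup_{T>0}\frac1T\int_0^Te^{h\Delta_\B}|f|\,dh .
\]
The Hopf-Dunford-Schwartz theorem \cite[Lemma VIII.7.6 and Theorem VIII.7.7]{DS58} states that, for a strongly continuous semigroup on $L^1$ which contracts both the $L^1$ and the $L^\infty$ norms, the supremum of the time averages is of weak type $(1,1)$ with an absolute constant. The heat semigroup $e^{h\Delta_\B}$ has these properties, and Theorem \ref{thm-max} follows. \qed

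\end{document}
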